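\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Claim*}{Claim}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Sa}[1]{\ensuremath{\mathscr{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rgp}{(\R;+,<)}
\newcommand{\rfield}{(\R;+,\times)}

\begin{document}
\title[]{Linearity and fields in dp-minimal ordered groups: beyond the archimedean case}
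\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dp-minimal expansion of an ordered abelian group either defines an infinite family of convex subgroups, or is semilinear, or has an elementary extension whose Shelah completion interprets the real field.
This extends Walsberg's dichotomy for archimedean groups, and we show that the first alternative cannot be omitted.
We also answer a question of Walsberg by proving that no dp-minimal expansion of a linear order locally trace defines an infinite vector space over a finite field.
\end{abstract}

\maketitle

\section*{Introduction}
One expects a tame structure either to produce a field or to be linear.
For o-minimal expansions of ordered groups this is due to Loveys, Peterzil, and Starchenko~\cite{LP,PS}.
Goodrick asked for a corresponding result on dp-minimal expansions of ordered abelian groups, see~\cite{W2}.
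Walsberg found that the field may be visible only in a Shelah completion, and settled the archimedean case~\cite[Thm.~B, Cor.~5.10]{W2}.
The terminology is recalled under Conventions.

\begin{factA}
For a dp-minimal expansion $\Sa R$ of an archimedean ordered abelian group the following are equivalent: no Shelah completion of a model of $\Th(\Sa R)$ interprets $\rfield$; no infinite field is locally trace definable in $\Th(\Sa R)$; $\Sa R$ has near linear Zarankiewicz bounds; definable sets are described by congruences and real linear inequalities; $\Sa R$ is locally trace equivalent to $\rgp$.
\end{factA}

We extend Fact~A to non-archimedean groups and from fields to rings.
Call an expansion of an ordered abelian group {\bf convexly bounded} if every definable family of convex subgroups is finite.
This is a property of the theory.
It holds for all expansions of archimedean groups, for all expansions of groups of finite rank, and for all o-minimal or non-valuational weakly o-minimal expansions of ordered groups.
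It allows infinitely many definable convex subgroups.

\medskip
Let $R$ be an ordered abelian group.
A subset of $R^n$ is {\bf semilinear} if it is a boolean combination of cosets of the subgroups $mR^n$, $m\ge1$, and of sets $\{x:\lambda(x)<\gamma\}$, where $\lambda$ is a group homomorphism from $R^n$ to an ordered $\Q$-vector space $\Omega$ and $\gamma\in\Omega$.
We do not require $\lambda$ to be definable or monotone.

\begin{thmA}
Let $\Sa R$ be a convexly bounded dp-minimal expansion of an ordered abelian group.
Then the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item No Shelah completion of a model of $\Th(\Sa R)$ interprets $\rfield$.
\item No infinite field is locally trace definable in $\Th(\Sa R)$.
\item No infinite ring is locally trace definable in $\Th(\Sa R)$.
\item $\Sa R$ has near linear Zarankiewicz bounds.
\item Every $\Sa R$-definable set is semilinear.
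\item $\Sa R$ is locally trace equivalent to $\rgp$.
\end{enumerate}
If these fail then the Shelah completion of every $\aleph_1$-saturated model of $\Th(\Sa R)$ interprets $\rfield$.
\end{thmA}

Fact~A is proven by comparing $\Sa R$ with a single o-minimal structure on the real line.
A non-archimedean group has a separate real line at each scale, and a function can be linear at every scale without being linear.
We therefore argue differently.
We show that a definable function of one variable is approximately linear at a suitable small scale.
A definable family with too many germs modulo constants then yields an interval of real slopes, and hence a field.
If there is no such family then definable functions are affine on complete types.
Recent work derives near linear Zarankiewicz bounds from various linearity hypotheses~\cite{CS,GMMTY,GMTY,Tong}; our task is to obtain linearity from the absence of a field.

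\medskip
Item (3) is new even for $\rgp$.
After \cite[Cor.~5.10]{W2} Walsberg asks whether it can be added to Fact~A, and whether a dp-minimal expansion of a linear order can locally trace define an infinite $\F_p$-vector space.
We answer the second question in full.

\begin{thmB}
The theory of a dp-minimal expansion of a linear order does not locally trace define an infinite $\F_p$-vector space, for any prime $p$.
Hence it does not locally trace define an infinite ring of positive characteristic.
\end{thmB}

This applies in particular to real closed fields.
The case of infinite domains is in \cite[\S3.1]{W2}.
The argument there uses only distality, and so cannot handle $\F_p$-vector spaces, which have distal expansions.

\medskip
One would like Theorem~A with no hypothesis on convex subgroups.
That statement is false.

\begin{thmC}
There is a dp-minimal expansion $\Sa V$ of a divisible ordered abelian group, with weakly o-minimal theory, which satisfies \textup{(1)--(4)} of Theorem~A but not \textup{(5)} or \textup{(6)}.
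Furthermore $\Sa V$ is not locally trace equivalent to any o-minimal expansion of an ordered group.
\end{thmC}

So the last claim of \cite[Thm.~C]{W2} also fails for general ordered abelian groups.
We have not been able to decide whether (1)--(4) alone remain equivalent without convex boundedness.

\medskip
We prove Theorem~B in Section~\ref{section:fp}, Theorem~A in Sections~\ref{section:cb} and \ref{section:dicho}, and Theorem~C in Section~\ref{section:example}.

\section*{Conventions}
Ordered groups are non-trivial, rings have a unit, and ``definable'' allows parameters.
We write $[N]=\{1,\ldots,N\}$.
A theory is {\bf dp-minimal} if, given two mutually indiscernible sequences and a single element $y$, one of the sequences is indiscernible over $y$.
The {\bf Shelah completion} of a structure is its expansion by all externally definable sets.
It defines every convex subset of an ordered structure.

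\medskip
A structure $\Sa N$ {\bf locally trace defines} $\Sa M$ if there is a set $\mathcal E$ of functions $M\to N$ such that each $\Sa M$-definable set has the form
\[
\{a\in M^m:(f_1(a_{i_1}),\ldots,f_n(a_{i_n}))\in Y\}
\]
with $f_1,\ldots,f_n\in\mathcal E$ and $Y$ definable in $\Sa N$.
A theory locally trace defines $\Sa M$ when one of its models does.
Two structures are {\bf locally trace equivalent} when the theory of each locally trace defines the other.
A structure has {\bf near linear Zarankiewicz bounds} if, for each definable bipartite graph, $t\ge1$, and $\varepsilon>0$, the $K_{t,t}$-free induced subgraphs on $n$ vertices have $O(n^{1+\varepsilon})$ edges.

\medskip
We take the following from \cite{W2}, see \S2, Lemma~3.4, Prop.~3.8, Fact~3.10, Prop.~4.11, and Fact~5.9 there.
The last item is a case of the o-minimal trichotomy~\cite{PS}.

\begin{factB}
\leavevmode
\begin{enumerate}[leftmargin=*]
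\item Local trace definability is transitive and is implied by interpretability.
The theory of a $\mathrm{NIP}$ structure locally trace defines its Shelah completion.
\item Near linear Zarankiewicz bounds are preserved under local trace definability.
They hold for $\rgp$ and fail for every ring of characteristic zero.
\item The theory of any ordered abelian group locally trace defines $\rgp$.
\item An o-minimal expansion of $\rgp$ which is not a reduct of the ordered real vector space interprets $\rfield$.
\end{enumerate}
\end{factB}

\section{Vector spaces over finite fields}\label{section:fp}
In this section $\Sa M$ is a monster model of a dp-minimal theory extending the theory of linear orders.
Lemma~\ref{lem:grid} is a form of the argument used by Simon~\cite{Simon} to bound the number of germs of a definable family.

\begin{lemma}\label{lem:grid}
For each definable family $(Y_b)$ of subsets of $M$ there is $N$ such that no $N$ members of the family have pairwise distinct traces on each of $N$ pairwise disjoint intervals.
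\end{lemma}

\begin{proof}
Otherwise Ramsey's theorem and compactness give a sequence $(J_l)$ of disjoint intervals and a sequence $(b_j)$ of parameters, mutually indiscernible, such that $Y_{b_0}\triangle Y_{b_1}$ contains some $y\in J_0$.
Neither sequence is indiscernible over $y$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $D$ be a small set and suppose that $y_0,y_1,\ldots\in M$ belong to exactly the same $D$-definable initial segments.
Then the $y_i$ have only finitely many $\psi$-types over $D$, for each formula $\psi(y;z)$.
\end{lemma}

\begin{proof}
Suppose that the $\psi$-types are pairwise distinct.
We claim that for any $i,j$ and $y\equiv_D y_i$ there is $y'\equiv_D y_j$ with $y'>y$.
If not then $y$ is an upper bound for some $D$-definable set containing $y_j$.
The downward closure $I$ of this set contains $y_j$, hence $y_i$, hence $y$.
So $y=\max I$ is $D$-definable and equals $y_i$.
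Then every $y_l$ lies in $I$ and not in $I\setminus\{y\}$, so the $y_l$ are all equal, which is absurd.

Given $N$, there are $n$ and $N$ instances of $\psi$ over $D$ with distinct traces on $\{y_0,\ldots,y_n\}$.
By the claim there are $N$ disjoint intervals, each containing realizations of the types over $D$ of all of $y_0,\ldots,y_n$.
This contradicts Lemma~\ref{lem:grid}.
\end{proof}

Fact~\ref{fact:glr} is due to Graham, Leeb, and Rothschild~\cite{GLR}.

\begin{fact}\label{fact:glr}
Given $p,n,r,c$ there is $N$ such that, for any $c$-coloring of the $n$-dimensional subspaces of $\F_p^N$, some $r$-dimensional subspace has all of its $n$-dimensional subspaces of the same color.
\end{fact}

Let $V$ be the $\F_p$-vector space with ordered basis $\rho_0<\rho_1<\cdots<e_1<e_2<\cdots$, and let $W$ be the span of the $e_j$.
A finite sequence of vectors is {\bf reduced} if it is in reduced row echelon form: the positions of the first non-zero coordinates increase, these coordinates are $1$, and each vector vanishes at the leading positions of the others.
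{\bf For the rest of the section we suppose, towards a contradiction, that $\Th(\Sa M)$ locally trace defines an infinite $\F_p$-vector space.}

\begin{lemma}\label{lem:family}
After naming finitely many parameters, there are a formula $\varphi$ and tuples $a_v\in M^d$, $v\in V$, such that:
\begin{enumerate}[(i),leftmargin=*]
\item $\varphi(a_u,a_v,a_w)$ holds if and only if $u+v=w$.
\item If $(b_i)$ and $(b'_i)$ are reduced sequences of length $n$ then $(a_{\sum\lambda_ib_i})_{\lambda\in\F_p^n}$ and $(a_{\sum\lambda_ib'_i})_{\lambda\in\F_p^n}$ have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption there is $\varphi$ such that each $\F_p^N$ indexes tuples satisfying (i).
Fix $r$ and a finite set $\Delta$ of formulas.
Each subspace of $\F_p^N$ has a unique reduced basis, and we color it by the $\Delta$-type of the corresponding tuple in (ii).
For large $N$, repeated application of Fact~\ref{fact:glr} gives an $r$-dimensional subspace $U$ which is homogeneous in every dimension $n\le r$.
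The isomorphism $\F_p^r\to U$ given by the reduced basis of $U$ preserves reduced sequences.
Now apply compactness.
\end{proof}

For $e,t\in W$, $l\ge1$, and $\bar t=(t_1,\ldots,t_m)\in W^m$ set
\[
\alpha(e)=a_{\rho_0+e},\qquad \pi_l(t)=(a_{\rho_l},a_{\rho_0-\rho_l+t}),\qquad \pi(\bar t)=(\pi_1(t_1),\ldots,\pi_m(t_m)).
\]
We write $\bar t+v$ for $(t_1+v,\ldots,t_m+v)$.
Suppose that the vectors of $W$ under consideration lie in the span of $e_1,\ldots,e_n$.
For $z$ in this span let $z^i$ be its image under $e_j\mapsto e_{(i-1)n+j}$, and let $z^S=\sum_{i\in S}z^i$ for finite $S$.
By (ii) the type of $(\alpha(e),\pi(\bar t))$ is unchanged by either of the following operations.
\begin{enumerate}[(R1),leftmargin=*]
\item Replacing $\pi_1,\ldots,\pi_m$ by $\pi_{l_1},\ldots,\pi_{l_m}$, where $l_1<\cdots<l_m$.
\item Replacing $e,\bar t$ by $e^S,\bar t^{\,S}$, where $S\ne\emptyset$.
\end{enumerate}
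Translations do not preserve reduced sequences, so the next lemma needs $\mathrm{NIP}$.

\begin{lemma}\label{lem:translate}
The type of $(\alpha(e+v),\pi(\bar t+v))$ does not depend on $v\in W$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ holds of $(\alpha(e+v),\pi(\bar t+v))$ and fails of $(\alpha(e),\pi(\bar t))$.
Fix $N$, let $r_l=t_l-e$, and let $x_S=e^{[N]}+v^S$ for $S\subseteq[N]$.
Given $S$ and $i\in[N]$ consider the $a_w$ with indices
\[
\rho_0+x_S,\qquad b_l:=\rho_l-r_l^{[N]}+r_l^i,\qquad \rho_0-\rho_l+x_S+r_l^{[N]}\qquad(l\in[m]).
\]
Let $z=e+v$ if $i\in S$ and $z=e$ otherwise, and let $b_0=\rho_0+x_S-z^i$.
The sequence $b_0,\ldots,b_m,e_1^i,\ldots,e_n^i$ is reduced, and the displayed indices are $b_0+z^i$, $b_l$, and $b_0-b_l+(z+r_l)^i$.
By (ii) the tuple has the type of $(\alpha(z),\pi(\bar r+z))$.
So it satisfies $\psi$ if and only if $i\in S$.
Each displayed index depends only on $S$ or only on $i$.
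Hence a partition of the variables of $\psi$ has the independence property, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Write $a|k$ for the first $k$ coordinates of $a\in M^d$.
We prove the following by induction on $k\le d$.
\begin{itemize}
\item[$(S_k)$] For all $m$ and $\bar t\in W^m$, the type of $\alpha(e)|k$ over $\pi(\bar t)$ does not depend on $e\in W$.
\end{itemize}
This gives the contradiction, as $\varphi(\pi_1(t),\alpha(e))$ holds exactly when $e=t$.
The case $k=0$ is trivial.
Suppose $(S_{k-1})$, and let $x,y$ be variables of lengths $k-1$ and $1$.

\begin{Claim*}
If $\chi(x,y;z)$ defines an initial segment in $y$ for all values of $x,z$, then the truth value of $\chi(\alpha(e)|k;\pi(\bar t))$ does not depend on $e$.
\end{Claim*}

Let $X$ be the set of $e$ for which it holds, and fix $v\in W$.
Let $U=\pi(\bar t)$ and $U'=(\pi_{m+l}(t_l+v))_{l\in[m]}$.
By (R1) and Lemma~\ref{lem:translate}, $\chi(\alpha(e)|k;U')$ holds if and only if $e\in X+v$.
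For each $x$ one of the initial segments $\chi(x,M;U)$, $\chi(x,M;U')$ contains the other.
By $(S_{k-1})$ the same inclusion holds for all $x$ of the form $\alpha(e)|(k-1)$.
So $X\subseteq X+v$ or $X+v\subseteq X$.
As $pv=0$ it follows that $X=X+v$.
Since $v$ was arbitrary, the claim follows.

Suppose that $(S_k)$ fails.
By Lemma~\ref{lem:translate} there are $\psi,\bar t,e$ such that $\psi(x,y;\pi(\bar t))$ distinguishes $\alpha(0)|k$ from $\alpha(e)|k$.
Let $f_N=e^{[N]}$.
If $N<N'$ and $S=[N']\setminus[N]$ then $f_{N'}=f_N+e^S$.
So by (R2) and Lemma~\ref{lem:translate} the formula $\psi(x,y;\pi(\bar t^{\,S}+f_N))$ distinguishes $\alpha(f_N)|k$ from $\alpha(f_{N'})|k$.
Using (R1) we assign disjoint blocks of indices $l$ to different pairs $N<N'$.
This gives a set $D=\bigcup_{l\ge1}\pi_l(u_l)$, with $u_l\in W$, over which the $\alpha(f_N)|k$ have pairwise distinct $\psi$-types.

By $(S_{k-1})$ there are $c\in M^{k-1}$ and $y_N\in M$ with $(c,y_N)\equiv_D\alpha(f_N)|k$ for all $N$.
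Every $Dc$-definable initial segment is defined by an instance of a formula as in the claim, since we may take downward closures.
So the $y_N$ belong to the same $Dc$-definable initial segments.
This contradicts Lemma~\ref{lem:types}, and proves the first assertion of Theorem~B.

An infinite ring of positive characteristic has an additive group of finite exponent.
So its $p$-torsion is infinite for some $p$, and the second assertion follows.
\end{proof}

Recall that an abelian group $A$ is non-singular if its $p$-torsion and $A/pA$ are finite for all primes $p$.
Both are interpretable $\F_p$-vector spaces.
So Theorem~B and \cite[Thm.~D(4)]{W2} give the following.

\begin{corollary}
An abelian group which is locally trace definable in a dp-minimal expansion of a linear order is non-singular.
An ordered abelian group is locally trace equivalent to $\rgp$ if and only if it is non-singular.
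\end{corollary}

\section{Convexly bounded structures}\label{section:cb}
In this section and the next $\Sa M$ is a monster model of a convexly bounded dp-minimal expansion of an ordered abelian group, and $C,C'$ are small elementary submodels.
A {\bf locus} over a small set is the set of realizations of a complete type over that set.
Each definable convex subgroup lies in a finite zero-definable chain, and is therefore zero-definable.

\medskip
Each $M/mM$ is finite~\cite[Prop.~5.1]{JSW}.
Let $M^0=\bigcap_{m\ge1}mM$.
This is a divisible type-definable subgroup, $M/M^0$ is profinite, and $\Aut(\Sa M/C)$ fixes each coset of $M^0$.
A {\bf window} is a set $[y,y']^0=[y,y']\cap(y+M^0)$ where $y<y'$ and $y'-y\in M^0$.
By saturation, a definable set contains $[y,y']^0$ if and only if it contains $[y,y']\cap(y+mM)$ for some $m$.

\medskip
An {\bf invariant subgroup} is a union of groups $H\cap M^0$ with $H$ a definable convex subgroup of $M$.
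Invariant subgroups are convex in $M^0$, are fixed by all automorphisms, and are small in number.
Given such an $L$, we write $k>L$ if $k\in M^0$ is above every element of $L$, and we let $(L,k]$ be the set of $k'>L$ with $k'\le k$.
By saturation, any small set of elements $>L$ has a lower bound $>L$.

\subsection{Level subgroups and unary definable sets}
Lemma~\ref{lem:level} is the main way in which we use convex boundedness.

\begin{lemma}\label{lem:level}
Let $Z\subseteq M\times M^r$ be type-definable, and suppose that each fiber $\{x:(x,z)\in Z\}$ is a relatively convex subset of a coset of $M^0$.
Let $G$ be a definable function, possibly imaginary-valued, whose domain contains $Z$.
Then
\[
L=\{k\in M^0: G(x,z)=G(x',z)\text{ whenever }(x,z),(x',z)\in Z\text{ and }|x-x'|\le|k|\}
\]
is an invariant subgroup.
\end{lemma}

We call $L$ the {\bf level subgroup} of $G$ on $Z$.

\begin{proof}
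Fix a positive $k\in L$.
By compactness the condition on $k$ remains true with $Z$ replaced by some definable $U\supseteq Z$.
Given $m$, call $(x,x',z)$ admissible if $x\le x'$, $x'-x\in mM$, and $(x'',z)\in U$ for all $x''\in[x,x']\cap(x+mM)$.
By compactness we can fix $m$ such that $(x,x',z)$ is admissible whenever $x\le x'$ and $(x,z),(x',z)\in Z$.
Let $H_0$ be the set of $h\in mM$ such that $G(x,z)=G(x',z)$ for all admissible triples with $x'-x\le|h|$.
This set is definable, symmetric, and convex in $mM$.
It is closed under doubling, as we can split an admissible triple at $x+|h|$.
So its convex hull $H$ is a definable convex subgroup, and $k\in H\cap M^0\subseteq L$.
\end{proof}

Simon and Walsberg~\cite{SW} proved Lemma~\ref{lem:cnc} for structures which define only finitely many convex subgroups.

\begin{lemma}\label{lem:cnc}
For each definable family of subsets of $M$ there are $m,N$ such that every member meets every coset of $mM$ in a union of at most $N$ relatively convex sets.
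\end{lemma}

\begin{proof}
Otherwise, by compactness, some definable $X$ alternates infinitely often along an increasing sequence in one coset of $M^0$.
We obtain an increasing sequence $W_0<W_1<\cdots$ of windows, indiscernible over the parameters of $X$, such that $X$ contains exactly one endpoint of each.
The level subgroups of the indicator function of $X$ on the $W_l$ are conjugate, so they are all the same invariant subgroup $L$.
Each $W_l$ has length $>L$.
Choose $k>L$ which is infinitesimal relative to all of these lengths, and let $K$ be the convex hull of $\Z k$ in $M^0$.
The sets $W_{2l}+K$ lie in pairwise disjoint intervals.

Let $\Pi_l$ be the group of $t\in K$ under which $X\cap(W_{2l}+K)$ is invariant.
As $k\notin L$ we have $\Pi_l\ne K$.
As $K$ is divisible, $\Pi_l$ has infinite index.
By Neumann's lemma, for each $N$ there are $t_1,\ldots,t_N\in K$ which are pairwise incongruent modulo each of $\Pi_1,\ldots,\Pi_N$.
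The translates $X+t_j$ contradict Lemma~\ref{lem:grid}.
\end{proof}

We record three consequences.
Let $D\supseteq C$ be small.
\begin{enumerate}[(a),leftmargin=*]
\item The type of $y\in M$ over $D$ is determined by $y+M^0$ and by the $D$-definable initial segments containing $y$.
In particular a locus in $M$ over $D$ is a relatively convex subset of a coset of $M^0$.
\item Let $y_0<y_1<\cdots$ lie in one coset of $M^0$.
A definable set which contains infinitely many $y_l$ contains $[y_l,y_{l+1}]^0$ for all large $l$.
\item Let $L\ne M^0$ be an invariant subgroup.
Every definable set either contains or is disjoint from $(L,r]$ for some $r>L$.
So for all sufficiently small $r>L$ the elements of $(L,r]$ have one and the same type over $D$.
We call its realizations {\bf $L$-small over $D$}.
If $k$ is $L$-small over $D$ then so are $2k$ and, by (a), all elements of $(L,k]$.
Automorphisms take $L$-small elements over $D$ to $L$-small elements over the image of $D$.
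\end{enumerate}

\subsection{Functions into completions}
Let $H$ be a proper definable convex subgroup.
Let $A_H$ be the Cauchy completion of the ordered group $M/H$, so $A_H=M/H$ in the discrete case, and let $\Omega_H=A_H\otimes\Q$.
We write $z$ for $z+H$ when computing in $\Omega_H$, and $s=o(e)$ when $n|s|<|e|$ for all $n$.
A function $F$ into $A_H$ is definable if $\{(x,z):z<F(x)\}$ is definable.
Such functions are closed under sums and differences, and linear inequalities between them are definable conditions.

\medskip
Let $I$ be a definable initial segment other than $\emptyset$ and $M$.
Its stabilizer under translation is a proper definable convex subgroup $H$, and the image of $I$ in $M/H$ has a supremum $s\in A_H$.
If that image has a maximum then $I=\{z:z\le s\}$.
Otherwise $M/H$ is dense and $I=\{z:z<s\}$.

\medskip
We first prove an approximate intermediate value theorem.

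\begin{lemma}\label{lem:ivp}
Let $P$ be a locus over $C$, let $F$ be a $C$-definable function into $A_H$ whose domain contains $P$, and let $S=F(P)$.
Let $e>0$ be a difference of two elements of $S$.
\begin{enumerate}[leftmargin=*]
\item There is $d\in M^0$ with $e=d+o(e)$.
\item If $s\in S$, $\theta\in\Q$, and $s+\theta e$ lies in the convex hull of $S$, then some element of $S$ has the form $s+\theta e+o(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in S$.
For each positive $\varepsilon\in M/H$, the cosets of $M^0$ containing some $z$ with $|z-s|<\varepsilon$ form a nonempty closed subset of $M/M^0$.
So a single coset $Z$ works for all $\varepsilon$.
As $\Aut(\Sa M/C)$ fixes $Z$ and is transitive on $S$, the same $Z$ works for every element of $S$.
In particular each element of $S$ is within $o(e)$ of an element of $Z$: take $\varepsilon$ minimal if $M/H$ is discrete, and use saturation otherwise.
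This gives (1), and also gives $z\in Z$ with $z=s+\theta e+o(e)$.

Suppose that (2) fails.
By compactness there are $n$ and a $C$-definable $P^*\supseteq P$ such that every element of $S^*=F(P^*)$ is at distance more than $d/n$ from $z$.
There are $s',s''\in S$ with $s'<z<s''$.
Take $\sigma\in\Aut(\Sa M/C)$ with $\sigma(s')=s''$, and take $\varepsilon>H\cap M^0$ below every $\sigma^l(d/2n)$.
The set of elements of $M$ at distance less than $\varepsilon$ from some element of $S^*$ is definable.
It omits each $\sigma^l(z)\in Z$.
It contains a point $z_l\in Z$ within $\varepsilon$ of $\sigma^l(s')$, and $z_l<\sigma^l(z)<z_{l+1}$.
This contradicts Lemma~\ref{lem:cnc}.
\end{proof}

We now show that definable functions are approximately linear at some scale.
Write $\Delta_kG(x)=G(x+k)-G(x)$.

\begin{proposition}\label{prop:diff}
Let $P\subseteq M$ be a locus over $C$, and let $G$ be a $C$-definable function into $A_H$ which is defined and non-constant on $P$.
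Then there is an invariant subgroup $L\ne M^0$ such that, whenever $x\in P$ and $k$ is $L$-small over $Cx$, we have $x+k\in P$, $\Delta_kG(x)\ne0$, and
\[
\Delta_{qk}G(x)=q\Delta_kG(x)+o(\Delta_kG(x))\quad\text{for all }q\in\Q\cap[0,1].
\]
\end{proposition}

\begin{proof}
Choose $x_0<x_1$ in $P$ with $G(x_0)\ne G(x_1)$, and $\sigma\in\Aut(\Sa M/C)$ with $\sigma(x_0)=x_1$.
Let $x_l=\sigma^l(x_0)$ and $W_l=[x_l,x_{l+1}]^0\subseteq P$.
By Lemma~\ref{lem:level}, $G$ has the same level subgroup $L$ on every $W_l$, and $x_{l+1}-x_l>L$.
Call $(x,k)$ generic if $x\in P$ and $k$ is $L$-small over $Cx$.
All generic pairs have the same type over $C$, and they satisfy $x+k\in P$.
Fix $r$ which is $L$-small over $C$ and all the $x_l$.

\begin{Claim*}
If a formula $\theta(x,k)$ over $C$ holds of generic pairs, then there is $l$ such that it holds for all $x\in W_l$ and $k\in(L,r]$.
\end{Claim*}

Indeed, $\theta(x_l,r)$ holds for all $l$, so by (b) there is $l$ such that $\theta(x,r)$ holds for all $x\in W_l$.
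This is witnessed by a formula in $r$ over $Cx_lx_{l+1}$.
By (c) that formula holds throughout $(L,r]$, which proves the claim.

Applying the claim at the generic pairs $(x_l,r)$, we see that $(x+qk,q'k)$ is generic whenever $(x,k)$ is, for rational $q\in[0,1]$ and $q'\in(0,1]$.
Moreover $\Delta_kG(x)\ne0$ for generic pairs, as otherwise the claim would put $r$ in the level subgroup of $G$ on some $W_l$.
Replacing $G$ by $-G$ if necessary, we suppose that $\Delta_kG(x)>0$ for generic pairs.
It suffices to prove that generic pairs satisfy
\begin{equation}\label{eq:ratio}
\Delta_kG(x+k)=\Delta_kG(x)+o(\Delta_kG(x)),
\end{equation}
since we can then apply \eqref{eq:ratio} to the pairs $(x+ik/n,k/n)$.

Suppose that \eqref{eq:ratio} fails.
Then one of the two increments exceeds $\eta$ times the other, for some rational $\eta>1$.
By the claim there is a window $W=[x_l,x_l+r]^0$ on which this inequality and $\Delta_kG(x)>0$ hold for all $k>L$, provided that the arguments lie in $W$.
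Thus $G$ is weakly increasing on $W$, and two points of $W$ have the same value exactly when they are congruent modulo $L$.
After possibly replacing $G(x)$ by $-G(-x)$ and $W$ by $-W$, we suppose that $\Delta_kG(x+k)>\eta\Delta_kG(x)$.
Dividing $k$ into $n$ equal parts improves $\eta$ to $\eta^n$.
Hence
\begin{equation}\label{eq:steep}
\Delta_kG(x)=o(\Delta_kG(x+k))\quad\text{whenever $k>L$ and $x,x+2k\in W$.}
\end{equation}

Let $C'\supseteq C$ contain the endpoints of $W$.
The middle fifth of $W$ meets unboundedly many cosets of $L$.
So it contains a locus $P'$ over $C'$ with two points $y<y'$ such that $e=G(y')-G(y)$ is positive.
By Lemma~\ref{lem:ivp} there is $y_0\in P'$ with $G(y_0)=G(y)+\frac23e+o(e)$.
Let $k=y'-y_0$, so $k>L$.
We construct $y_0>y_1>\cdots$ in $P'$ such that $R_i=\Delta_kG(y_i)$ satisfies $G(y_i)-R_i>G(y)$.
This holds for $i=0$.
Given $y_i$ we have $y_i+k\in P'$, so Lemma~\ref{lem:ivp} gives $y_{i+1}\in P'$ with
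\[
G(y_{i+1})=G(y_i)-\tfrac12R_i+o(R_i).
\]
By \eqref{eq:steep} we have $G(y_i)-G(y_i-2k)=o(R_i)$, so $y_{i+1}<y_i-2k$.
Hence $\Delta_kG(y_{i+1}+k)<R_i$, and \eqref{eq:steep} gives $R_{i+1}=o(R_i)$.
So the construction continues.

For $i<j$ we now have $G(y_j)=G(y_i)-\frac12R_i+o(R_i)$.
Therefore the set
\[
\{x:G(x)-\Delta_kG(x)<G(y_j)\}
\]
contains $y_i$, and by \eqref{eq:steep} omits $y_i-k$, for every $i<j$.
These sets are uniformly definable and $y_{i+1}<y_i-k<y_i$.
For large $j$ this contradicts Lemma~\ref{lem:cnc}.
\end{proof}

\section{The dichotomy}\label{section:dicho}
We keep the notation of Section~\ref{section:cb}.
{\bf Until the proof of Theorem~A we suppose that there is an $\aleph_1$-saturated $\Sa N\equiv\Sa M$ whose Shelah completion does not interpret $\rfield$.}
Let $\kappa=(2^\mu)^+$, where $\mu$ is an infinite small cardinal bounding the number of invariant subgroups.

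\subsection{Germs modulo constants}
The real quotients in the next proof are those used in \cite{W2}.

\begin{proposition}\label{prop:germs}
Let $(F_b)$ be a $C$-definable family of partial functions $M\to A_H$ and let $(b_\alpha)_{\alpha<\kappa}$ be parameters from $C$.
Let $P\subseteq M$ be a locus over $C$ on which every $F_{b_\alpha}$ is defined.
Then $F_{b_\alpha}-F_{b_{\alpha'}}$ is constant on $P$ for some $\alpha\ne\alpha'$.
\end{proposition}

\begin{proof}
Absorbing parameters into $b$, we suppose that the family is zero-definable.
Write $G_\beta=F_{b'}-F_b$ for $\beta=(b,b')$.
Suppose that the conclusion fails.
Color each pair $\alpha<\alpha'$ by the invariant subgroup that Proposition~\ref{prop:diff} assigns to the corresponding $G_\beta$.
By the Erd\H os--Rado theorem there is an infinite subsequence on which the color is a fixed $L$.
Fix $x\in P$ and $k$ which is $L$-small over $Cx$, and let $s_\beta=\Delta_kG_\beta(x)$.
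Every increasing pair $\beta$ from the subsequence satisfies
\begin{equation}\label{eq:profile}
s_\beta\ne0\quad\text{and}\quad\Delta_{qk}G_\beta(x)=qs_\beta+o(s_\beta)\text{ for all }q\in\Q\cap[0,1].
\end{equation}
This is a partial type in $\beta$ over $x,k$.
Let $C'$ contain $x$ and $k$.
By Ramsey's theorem and compactness there is a $C'$-indiscernible sequence $b'_0,b'_1,\ldots$ whose increasing pairs satisfy \eqref{eq:profile}.

Let $S$ be the set of $s_\beta$ with $\beta\equiv_{C'}(b'_0,b'_1)$.
Changing the sign of $F$ if necessary, we suppose that the elements of $S$ are positive.
We have $s_{(b'_0,b'_1)}+s_{(b'_1,b'_2)}=s_{(b'_0,b'_2)}$.
So there are $0<s\le e$ with $s,s+e\in S$.
By Lemma~\ref{lem:ivp} there is $d\in M^0$ with $e=d+o(e)$, and $S$ contains an element $s+\theta e+o(e)$ for each rational $\theta\in[0,1]$.
Write $\st(a/d)$ for the real standard part of the ratio of $a$ to $d$.
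By saturation there is a non-degenerate closed interval $\Theta\subseteq[\frac12,2]$ such that for each $\theta\in\Theta$ some $\beta_\theta$ satisfies
\begin{equation}\label{eq:slope}
\st\big(\Delta_{qk}G_{\beta_\theta}(x)/d\big)=q\theta\quad\text{for all }q\in\Q\cap[0,1].
\end{equation}
The conditions on $x,k,d$ and on the $\beta_\theta$ with $\theta$ rational form a countable partial type, which includes $k>0$, $d>H$, and the divisibility of $k$ and $d$.
So we may take these elements in $\Sa N$.
By $\aleph_1$-saturation $\Sa N$ then contains a suitable $\beta_\theta$ for every $\theta\in\Theta$.

We now work in the Shelah completion of $\Sa N$.
Let $R_k$ be the quotient of the convex hull of $\Z k$ by $\{h:h=o(k)\}$, and define $R_d$ likewise.
These are interpretable ordered groups, and $\st(\cdot/k)$, $\st(\cdot/d)$ identify them with $\rgp$.
Let
\[
X_{\beta,a}=\{h\in[0,k]:\Delta_hG_\beta(x)\text{ is defined and less than }a\},
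\]
and take $m$ as in Lemma~\ref{lem:cnc} for this family.
Let $f_\beta(w)$ be the supremum of the interior of the image of $X_{\beta,a}\cap mN$ in $R_k$, provided that this exists and is the same for all $a$ with image $w$ in $R_d$.
The partial functions $f_\beta\colon R_d\to R_k$ are uniformly definable.

Suppose that $\beta=\beta_\theta$ and $w=\st(a/d)\in(0,\frac12)$.
The set $X_{\beta,a}\cap mN$ is a finite union of relatively convex pieces.
The image of each piece is an interval or a point, and the piece contains $qk$ for each rational $q$ interior to its image.
By \eqref{eq:slope}, $qk\in X_{\beta,a}$ if $q\theta<w$ and $qk\notin X_{\beta,a}$ if $q\theta>w$.
Hence $f_\beta(w)=w/\theta$.

Consider the definable set of $\beta$ for which $f_\beta$ is defined and additive on $(0,\frac12)$.
Each such $f_\beta$ is bounded, and so is multiplication by a real number $\lambda$.
The triples $(w,f_\beta(\frac14),f_\beta(w))=(w,\lambda/4,\lambda w)$ form a definable relation, and every $\lambda$ with $1/\lambda\in\Theta$ occurs.
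Transport the first coordinate to $R_k$ by one fixed $f_{\beta_\theta}$.
We have then defined in $R_k\cong\rgp$ the restriction of a function $(u,v)\mapsto cuv$, $c\ne0$, to an open box.
By Fact~B(4) we can interpret $\rfield$, a contradiction.
\end{proof}

\subsection{Functions are affine on types}
We prove the next proposition by subtracting linear functions one variable at a time.
These need not be definable, so we assume only that second differences are definable.

\begin{proposition}\label{prop:affine}
Let $P\subseteq M^n$ be a locus over $C$ which is closed under midpoints, and let $c\colon P\to\Omega_H$ be any function.
Suppose that
\[
\delta(x,x')=c(x)+c(x')-2c\left(\frac{x+x'}{2}\right)
\]
agrees on $P\times P$ with a $C$-definable function into $A_H$.
Then $\delta=0$ on $P\times P$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Write points of $P$ as $(u,y)$ with $y\in M$.
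Let $P'$ be the projection of $P$ to the $u$-coordinates.
It is a locus closed under midpoints, and each fiber $P_u$ is a locus over $Cu$.
Let $c_u(y)=c(u,y)$, and let $s+k$ be the result of adding $k$ to the last coordinate of $s$.
When $s,s',s+k,s'+k\in P$ we have
\[
D(s,s',k):=\delta(s+k,s')-\delta(s,s'+k)=[c(s+k)-c(s)]-[c(s'+k)-c(s')].
\]
Note that $D$ is $C$-definable.

\medskip
\emph{Step 1: for $u\in P'$, the increment $\Delta_kc_u(y)$ does not depend on $y$.}
For a window $W\subseteq P_u$ let $L(W)$ be the level subgroup of $(y;y',k)\mapsto D((u,y),(u,y'),k)$ on the set where $y,y',y+k,y'+k\in W$.
Second differences are symmetric in the two steps.
So $t\in L(W)$ if and only if $\Delta_{t'}c_u$ is constant on $W\cap(W-t')$ for all $t'\in M^0$ with $0\le t'\le|t|$.
If Step~1 fails then there is a window $W_0=[y_0,y_1]^0\subseteq P_u$ with $y_1-y_0>L:=L(W_0)$.
Take $\sigma\in\Aut(\Sa M/Cu)$ with $\sigma(y_0)=y_1$, and let $y_l=\sigma^l(y_0)$ and $W_l=[y_l,y_{l+1}]^0$.
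By Lemma~\ref{lem:level} we have $L(W_l)=L$ for all $l$.

Let $B$ consist of $C$, $u$, and the $y_l$.
Choose $(t_\alpha)_{\alpha<\kappa}$ which are $L$-small over $B$ and pairwise incongruent modulo $L$, and let $C'$ contain $B$ and the $t_\alpha$.
By (b), the formulas over $C'$ which hold of $y_l$ for all large $l$ form a complete type.
Let $P^*$ be its locus.
Apply Proposition~\ref{prop:germs} on $P^*$ to the functions $y\mapsto D((u,y),(u,y_0),t_\alpha)$.
We get $t_\alpha>t_{\alpha'}$ such that the difference of the two corresponding functions is constant on $P^*$, and hence on a $C'$-definable set containing $P^*$.
By (b), $c_u(y+t_\alpha)-c_u(y+t_{\alpha'})$ is constant on $\bigcup_{l\ge l_0}W_l$ for some $l_0$.

Let $t=t_\alpha-t_{\alpha'}$ and $l=l_0+1$.
Then $t$ is $L$-small over $B$ and $\Delta_tc_u$ is constant on $W_l$.
In other words $D((u,y),(u,y_l),t)=0$ for all $y\in W_l$.
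This is witnessed by a formula in $t$ over $B$, so it holds with any $t'\in(L,t]$ in place of $t$.
Therefore $t\in L(W_l)=L$, a contradiction.

\medskip
Let $K_u=P_u-P_u$.
If $y<y+k$ lie in $P_u$ and $\sigma\in\Aut(\Sa M/Cu)$ takes $y$ to $y+k$, then one of $\sigma(k),\sigma^{-1}(k)$ is at least $k$, so $2k\in K_u$.
Hence $K_u$ is a convex subgroup of $M^0$.
By Step~1, $\lambda_u(k)=\Delta_kc_u(y)$ is a well-defined homomorphism $K_u\to\Omega_H$.

\medskip
\emph{Step 2: $\lambda_u$ and $\lambda_{u'}$ agree on $K_u\cap K_{u'}$.}
Suppose that they differ at $k_0>0$.
Choose $s,s'\in P$ over $u,u'$ with $s+k_0,s'+k_0\in P$.
Let $L$ be the level subgroup of $k\mapsto D(s,s',k)=\lambda_u(k)-\lambda_{u'}(k)$ on $[0,k_0]^0$.
Then $k_0>L$.
By additivity, $\lambda_u$ and $\lambda_{u'}$ do not agree on $[0,r]^0$ for any $r\in(L,k_0]$.
Since $L$ is invariant, $K_v$ contains an element $>L$ for every $v\in P'$.
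Declare $v\sim v'$ when $\lambda_v$ and $\lambda_{v'}$ agree on $[0,r]^0$ for some $r>L$.
This is an $\Aut(\Sa M/C)$-invariant equivalence relation on $P'$, and $u\not\sim u'$.
A bounded invariant equivalence relation on a locus over a model has only one class.
So there are pairwise inequivalent $v_\alpha\in P'$, $\alpha<\kappa$.

Choose $s_\alpha\in P$ over $v_\alpha$ such that $s_\alpha+r\in P$ for some $r>L$, and let $C'\supseteq C$ contain the $s_\alpha$.
Apply Proposition~\ref{prop:germs} to the functions $k\mapsto D(s_\alpha,s_0,k)$ on the locus of $L$-small elements over $C'$.
We find $\alpha\ne\alpha'$ and $r>L$ such that $\lambda_{v_\alpha}-\lambda_{v_{\alpha'}}$ is constant on $(L,r]$.
Every element of $[0,r/2]^0$ is a difference of two elements of $(L,r]$.
So $v_\alpha\sim v_{\alpha'}$, a contradiction.

\medskip
The $K_u$ form a chain and $\Omega_H$ is divisible.
So by Step~2 there is a homomorphism $\lambda\colon M\to\Omega_H$ extending every $\lambda_u$.
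Then $c(u,y)=c'(u)+\lambda(y)$ for some function $c'\colon P'\to\Omega_H$, and
\[
\delta((u,y),(u',y'))=c'(u)+c'(u')-2c'\left(\frac{u+u'}{2}\right).
\]
In particular $\delta$ depends only on $(u,u')$, so by compactness it is given by a $C$-definable function of $(u,u')$.
The inductive hypothesis now applies to $c'$.
\end{proof}

A function $F$ satisfies the {\bf parallelogram law} on a set if $F(x_1)+F(x_2)=F(x_3)+F(x_4)$ for all elements of the set with $x_1+x_2=x_3+x_4$.

\begin{corollary}\label{cor:mid}
Every locus $P\subseteq M^n$ over $C$ is closed under midpoints.
Every $C$-definable function into any $A_H$ whose domain contains $P$ satisfies the parallelogram law on $P$.
\end{corollary}

\begin{proof}
The first assertion implies the second by Proposition~\ref{prop:affine}.
We prove the first by induction on $n$.
Let $(u,y),(u',y')\in P$.
They are congruent modulo $(M^0)^n$, so they have a midpoint $(\bar u,\bar y)$ in the same coset.
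By induction $\bar u$ lies in the projection $P'$ of $P$.

Let $(I_v)$ be a $C$-definable family of initial segments.
By (a) it suffices to show that $\bar y\in I_{\bar u}$ if and only if $y\in I_u$.
We may suppose that $I_u\ne\emptyset,M$.
The stabilizer $H$ of $I_u$ is zero-definable, so it is the stabilizer of $I_v$ for all $v\in P'$.
Hence there is a $C$-definable $F$ into $A_H$ such that $I_v$ is defined by $z\le F(v)$ for all $v\in P'$, or by $z<F(v)$ for all $v\in P'$.
By induction $2F(\bar u)=F(u)+F(u')$.
As $y\in I_u$ if and only if $y'\in I_{u'}$, the assertion follows.
\end{proof}

\subsection{Semilinearity}
The parallelogram law passes from a locus to a definable set by compactness, but it does not by itself make a function affine on that set.
We use the following notion, which is modelled on quadratic Markov bases.
A {\bf move} on a finite sequence from $D\subseteq M^n$ replaces two terms by two elements of $D$ with the same sum.
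We call $D$ {\bf quadratic} if any two finite sequences from $D$ with the same length and sum are connected by moves.

\medskip
Suppose that $D$ is quadratic and $F\colon D\to A_H$ satisfies the parallelogram law.
Then $\sum F(x_i)$ depends only on the length and sum of the sequence $(x_i)$.
So for $x_0\in D$ the map $x-x_0\mapsto F(x)-F(x_0)$ extends to a homomorphism on the group generated by $D-x_0$, and hence to a homomorphism $M^n\to\Omega_H$.
Thus $F$ is the restriction of a homomorphism plus a constant.

\begin{lemma}\label{lem:cell}
If $P\subseteq M^n$ is a locus over $C$ and $X\supseteq P$ is $C$-definable, then there is a $C$-definable quadratic semilinear set $D$ with $P\subseteq D\subseteq X$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Let $P'$ be the projection of $P$ away from the last coordinate.
By Lemma~\ref{lem:cnc} there are $m$, $e\in C$, and a $C$-definable family $(Z_v)$ of convex subsets of $M$ such that, with $Y_v=e+mZ_v$, we have
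\[
P\subseteq\{(v,y):y\in Y_v\}\subseteq X.
\]
Let $I_v$ and $J_v$ be the downward closures of $Z_v$ and $-Z_v$, so $Z_v=I_v\cap-J_v$.
On $P'$ the set $Z_v$ is nonempty, and one of the following holds uniformly: $I_v=M$; $I_v$ is defined by $z\le F(v)$ with $F(v)\in M/H$; or $I_v$ is defined by $z<F(v)$ with $M/H$ dense.
Here $F$ is a $C$-definable function into some $A_H$, and it satisfies the parallelogram law on $P'$ by Corollary~\ref{cor:mid}.
The same is true of $J_v$.
By compactness and induction, all of this remains true on a $C$-definable quadratic semilinear set $D'\supseteq P'$.
Let
\[
D=\{(v,y):v\in D',\ y\in Y_v\}.
\]
The functions bounding $I_v$ and $J_v$ are restrictions to $D'$ of homomorphisms plus constants.
Hence $D$ is semilinear.

We show that $D$ is quadratic.
For $v_1,v_2\in D'$ the set $Z_{v_1}+Z_{v_2}$ is convex, so it is determined by $I_{v_1}+I_{v_2}$ and $J_{v_1}+J_{v_2}$.
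By the parallelogram law these depend only on $v_1+v_2$.
So $Y_{v_1}+Y_{v_2}$ depends only on $v_1+v_2$, and every move in $D'$ lifts to a move in $D$.
It therefore suffices to connect sequences $((v_i,y_i))$ and $((v_i,y'_i))$ with $\sum y_i=\sum y'_i$.
If they differ, choose $i,j$ with $y_i<y'_i$ and $y_j>y'_j$.
Add $\min(y'_i-y_i,y_j-y'_j)$ to $y_i$ and subtract it from $y_j$.
This is a move by convexity, and it lowers the number of positions at which the sequences differ.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Take $\Sa R$ to be a small elementary submodel of $\Sa M$.
Suppose that the Shelah completion of some $\aleph_1$-saturated model does not interpret $\rfield$.
By Lemma~\ref{lem:cell} and compactness, every subset of $M^n$ definable over $R$ is a finite union of semilinear sets.
Intersecting with $R^n$ gives (5).
So (1) implies (5), and the final assertion will follow from the equivalence.

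Suppose (5).
Embed all of the ordered vector spaces that occur into a single non-trivial ordered $\Q$-vector space $\Omega$, so $(\Omega;+,<)\equiv\rgp$.
Each homomorphism $R^n\to\Omega$ is a sum of homomorphisms $R\to\Omega$ applied to the coordinates.
These homomorphisms, together with functions $R\to\Omega$ coding the finitely many residues modulo each $m$, witness that $(\Omega;+,<)$ locally trace defines $\Sa R$.
With Fact~B(3) this gives (6).

By Fact~B(2), (6) implies (4).
By Fact~B(2) and Theorem~B, (4) implies (3).
Clearly (3) implies (2), and (2) implies (1) by Fact~B(1).
\end{proof}

Note that the implications (5)$\Rightarrow$(6)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) did not use convex boundedness.

\section{A valued example}\label{section:example}
Let $K$ be the real closed field of real Puiseux series in a positive infinitesimal $t$, and let $v\colon K\to\Q\cup\{\infty\}$ be its usual valuation.
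Let $\Sa V=(K;+,<,E)$, where $E(x,y,z)$ holds when $x,y,z\ne0$ and
\[
v(x)+v(z)>2v(y).
\]
This is a reduct of a real closed valued field, so its theory is weakly o-minimal~\cite{Dickmann} and hence dp-minimal.
It is not convexly bounded, as $E(x,y,x)$ expresses $v(x)>v(y)$.

\medskip
Lemma~\ref{lem:qe} is standard.
Consider the two-sorted structure formed by the ordered $\Q$-vector spaces $K$ and $\Q$, the constant $\infty$, and the map $v$.
We use repeatedly that $v(x+y)=\min(v(x),v(y))$ when $x,y\ge0$.

\begin{lemma}\label{lem:qe}
This structure has quantifier elimination.
\end{lemma}

\begin{proof}
We extend an embedding of a substructure of one model into a sufficiently saturated model.
First extend it to the whole value sort, by quantifier elimination for ordered vector spaces.
To add an element $x$ of the first sort we must match the sign and valuation of $x-a$ for all $a$ in the domain.
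By saturation it is enough to do so for finitely many $a$.
These data are determined by the data for the nearest neighbors $a^-<x<a^+$.
If $v(x-a^-)=v(a^+-x)$ then use the midpoint of the images of $a^-$ and $a^+$.
If $v(x-a^-)$ is larger, or if there is no $a^+$, then add a positive element of the required valuation to the image of $a^-$.
The remaining case is symmetric.
\end{proof}

The next proof uses the dyadic decomposition familiar from the semilinear case~\cite{BCSTT}.
Closely related bounds for valued vector spaces are in~\cite{GMTY}.

\begin{proposition}\label{prop:near}
$\Sa V$ has near linear Zarankiewicz bounds.
\end{proposition}

\begin{proof}
Let $A,B$ be finite sets with $|A|+|B|=n$, and let $f,g$ be functions from $A,B$ to a linear order.
We can partition $A\times B$ into rectangles, with each vertex in $O(\log n)$ of them, so that on each rectangle either $f$ and $g$ are the same constant, or $f\le c<g$ for some $c$, or $g\le c<f$ for some $c$.
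Indeed, split the set of values at a median $c$, keep the two off-diagonal rectangles, and recurse on the two diagonal ones.

By Lemma~\ref{lem:qe}, a formula $\varphi(x;y)$ is a boolean combination of inequalities $\ell(x)<\ell'(y)$ and of linear inequalities between terms $v(\ell(x)-\ell'(y))$, where the $\ell,\ell'$ are affine.
Let $x,y$ range over $A,B$, and apply the partition successively to each pair $\ell,\ell'$.
On each resulting rectangle the inequalities of the first kind are constant, and each $v(\ell(x)-\ell'(y))$ is either $\infty$ or of the form
\[
\min\big(v(\ell(x)-c),v(\ell'(y)-c)\big).
\]
Partition again to compare the two arguments of each minimum.
Now each term is identically $\infty$, or is a finite function of $x$ alone or of $y$ alone.
So each remaining inequality is constant or compares a function of $x$ with a function of $y$.
A third round of partitions makes $\varphi$ constant on every rectangle.

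Each vertex now lies in $O(\log^sn)$ rectangles, where $s$ depends only on $\varphi$.
If the graph is $K_{r,r}$-free then a rectangle $A'\times B'$ consisting of edges has at most $r(|A'|+|B'|)$ of them.
So there are $O(rn\log^sn)$ edges.
\end{proof}

We separate $\Sa V$ from $\rgp$ by means of Ramsey numbers.
Fact~\ref{fact:jt} is due to Jin and Tomon~\cite{JT}.

\begin{fact}\label{fact:jt}
For all $r,d,m$ there is $\alpha>0$ such that the following holds for all large $n$.
Let $p_1,\ldots,p_n\in\R^d$, and consider an $r$-uniform hypergraph on $[n]$ in which whether $i_1<\cdots<i_r$ is an edge depends only on the signs of $m$ given affine functions at $(p_{i_1},\ldots,p_{i_r})$.
Then there is a clique or an independent set of size at least $(\log n)^\alpha$.
\end{fact}

The next proof is an instance of the Erd\H os--Hajnal stepping-up construction, applied to the coloring of triples by convexity.
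Both ingredients are discussed in~\cite{JT}.

\begin{proposition}\label{prop:not}
$\Th\rgp$ does not locally trace define $\Sa V$.
\end{proposition}

\begin{proof}
Consider the $2^N$ elements $\sum_{i\in S}t^i$ with $S\subseteq[N]$.
Make $x_1<x_2<x_3<x_4$ an edge when $E(x_2-x_1,x_3-x_2,x_4-x_3)$ holds.
Suppose that $\Sa V$ is locally trace definable in a model of $\Th\rgp$.
By quantifier elimination and completeness, these hypergraphs are then as in Fact~\ref{fact:jt} with $d,m$ independent of $N$.
So for large $N$ there is a clique or independent set $x_1<\cdots<x_s$ with $s$ at least a fixed positive power of $N$.

Let $\delta_i=v(x_{i+1}-x_i)\in[N]$.
The coefficient of $t^{\delta_i}$ is $0$ in $x_i$ and $1$ in $x_{i+1}$, so $\delta_i\ne\delta_{i+1}$.
An interior local minimum of $(\delta_i)$ gives an edge, and an interior local maximum gives a non-edge.
So only one of the two can occur, and $(\delta_i)$ has a strictly monotone run of at least $(s-1)/2$ consecutive terms.
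Let $i<j<k$ be indices in this run.
The valuations of the successive differences are $\delta_i,\delta_j,\delta_k$ for the quadruple $x_i,x_j,x_k,x_{k+1}$ if the run increases, and for $x_i,x_{i+1},x_{j+1},x_{k+1}$ if it decreases.
Hence $\delta_i+\delta_k>2\delta_j$ holds for all such triples or for none.

List the run in increasing order as $\gamma_1<\cdots<\gamma_r$.
In the first case $\gamma_{j+1}-\gamma_1>2(\gamma_j-\gamma_1)$, and in the second $\gamma_r-\gamma_{j-1}\ge2(\gamma_r-\gamma_j)$, for $1<j<r$.
Either way $2^{r-2}\le N$.
So $s\le2\log_2N+5$, a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Proposition~\ref{prop:near}, $\Sa V$ satisfies (4) of Theorem~A, and hence also (1)--(3).
By Proposition~\ref{prop:not} it fails (6), and hence also (5).
An o-minimal expansion of an ordered group is convexly bounded.
If one were locally trace equivalent to $\Sa V$ then it would satisfy (4), and so (6) by Theorem~A.
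This would contradict Proposition~\ref{prop:not}.
\end{proof}

\end{document}
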